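\documentclass[onecolumn]{IEEEtran}
\usepackage{times,amssymb,amsmath,amsthm}
\usepackage[noadjust]{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\tb}{\mathbf}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{A short proof of the Ma--Ge bound for binary linear locally repairable codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Locally repairable codes (LRCs) allow a distributed storage system to rebuild a lost symbol from a few others. For binary linear LRCs with disjoint repair groups, Ma and Ge proved a Johnson-type upper bound on the dimension. Their proof combines sphere packing, the MacWilliams identity and a double count of the vectors just outside the spheres.

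We prove the full bound in a few lines by counting the cosets of the code in the space defined by its local parity checks. The proof treats both cases of the theorem at once and quotes no other result. One more observation sharpens the bound for every even locality, extending a result of Jin and Fu for locality two. The same viewpoint shortens the analysis of the optimal codes of minimum distance $6$ constructed by Ma and Ge.

\medskip
\noindent{\it Keywords and phrases\/}: Locally repairable codes, disjoint repair groups, Johnson bound, cosets, partial spreads.
\end{abstract}

\section{Introduction}\label{secintro}

A distributed storage system protects its data by spreading the symbols of a codeword over many nodes. When one node is lost, it is desirable to restore its content without contacting most of the others. A code has locality $r$ if each symbol is determined by at most $r$ other symbols. A binary linear code with length $n$, dimension $k$, minimum distance $d$ and locality $r$ is called an $[n,k,d;r]_2$ LRC.

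The basic trade-off among these parameters is the Singleton-like bound of Gopalan et al. \cite{Gopalan}. It does not involve the alphabet, and Cadambe and Mazumdar \cite{CM} later gave a bound that does. More explicit bounds are available for binary codes whose coordinates split into disjoint repair groups. Goparaju and Calderbank \cite{GC} and Zeh and Yaakobi \cite{ZY} treated special parameters with $r=2$. Wang, Zhang and Lin \cite{WZL} handled general $r$ by packing spheres in the space $V$ of all vectors that satisfy the local parity checks.

Ma and Ge \cite[Theorem III.1]{MG} strengthened the bound of \cite{WZL} when $4\mid d$. They carried out inside $V$ the proof of the Johnson bound \cite{Johnson}, in the form found in \cite[Theorem 2.3.8]{HP}. Recently, Jin and Fu \cite[Theorem 6.2]{JF} refined this argument for $r=2$ and obtained a sharper bound in that case.

In this paper, we give a shorter proof of the theorem of Ma and Ge (Theorem \ref{thmmain}). The theorem amounts to a lower bound on the number of cosets of the code in $V$, and we count these cosets directly. A single inequality shows how vectors of weight at most $d/2$ can share a coset, and the bound follows at once. The proof also gives an improvement for all even $r$ (Corollary \ref{coreven}).

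The ingredients are classical. The space $V$ is taken from \cite{WZL}, and the estimate by disjoint supports belongs to Johnson's argument and is used in \cite{MG}. Counting cosets by their vectors of small weight is familiar from the extended Golay code, where it gives $2^{12}=1+24+276+2024+10626/6$ (see \cite[Chapters 10 and 11]{CS}). A count of this kind for linear codes of odd minimum distance in $\F_2^n$ appears in \cite[Section 4]{Izh}. Our contribution is to show that this count, made in $V$, replaces the whole proof of the bound in \cite{MG}.

Section \ref{secpre} fixes the notation. Section \ref{secup} contains the proof of the bound and its refinement. In Section \ref{seccon}, we apply the same viewpoint to the optimal codes of \cite{MG}. Section \ref{secend} closes with two remarks on the method.

\section{Preliminaries}\label{secpre}

We use the following notation.
\begin{itemize}
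\item $[n]=\{1,\ldots,n\}$, and $\F_q$ is the field with $q$ elements.
\item For $\tb v\in\F_2^n$, $\supp(\tb v)$ is the set of its nonzero coordinates and $\wt(\tb v)=|\supp(\tb v)|$.
\item Given positive integers $r$ and $l$, we put
\begin{equation}\label{eqA}
A_u=\sum_{i_1+\cdots+i_l=u}\ \prod_{j=1}^{l}\binom{r+1}{2i_j},
\end{equation}
where $i_1,\ldots,i_l$ run over the nonnegative integers. In particular, $A_u=0$ if $u$ is not an integer.
\end{itemize}

\begin{definition}
An $[n,k,d;r]_2$ LRC $\C$ has disjoint repair groups if $[n]$ can be partitioned into sets $R_1,\ldots,R_l$ of size $r+1$, each of which is the support of a word of $\C^{\perp}$. In other words, every codeword has even weight on each $R_j$.
\end{definition}

\section{The upper bound by counting cosets}\label{secup}

All words of a binary LRC with disjoint repair groups have even weight, so its minimum distance is even. The following is the theorem of Ma and Ge.

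\begin{theorem}\label{thmmain}
Let $\C$ be an $[n,k,d;r]_2$ LRC with disjoint repair groups, where $d=2t+2$ and $n=(r+1)l$.
\begin{enumerate}
\item If $t+1$ is odd, then
\begin{equation}\label{boundodd}
k\leq \frac{rn}{r+1}-\Bigg\lceil\log_2\Bigg(\sum_{u=0}^{\lfloor (d-1)/4\rfloor}A_u\Bigg)\Bigg\rceil .
\end{equation}
\item If $t+1$ is even, then
\begin{equation}\label{boundeven}
k\leq \frac{rn}{r+1}-\Bigg\lceil\log_2\Bigg(\sum_{u=0}^{\lfloor (d-1)/4\rfloor}A_u+\frac{A_{d/4}}{\lfloor n/(t+1)\rfloor}\Bigg)\Bigg\rceil .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Let $V\supseteq\C$ be the space of vectors with even weight on each repair group. An element of $V$ is a choice of one subset of even size from each group. So $V$ has $2^{rl}$ elements, of which $A_u$ have weight $2u$, and it is the union of $2^{rl-k}$ cosets of $\C$.

Call a vector of $V$ \emph{short} if its weight is at most $d/2=t+1$. If two distinct short vectors $\tb x,\tb y$ lie in the same coset, then $\tb x+\tb y$ is a nonzero codeword, and
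\begin{equation}\label{eqkey}
d\leq \wt(\tb x+\tb y)=\wt(\tb x)+\wt(\tb y)-2\,|\supp(\tb x)\cap\supp(\tb y)|\leq d .
\end{equation}
Hence both have weight exactly $d/2$, and their supports are disjoint. Thus a vector of $V$ of weight less than $d/2$ is the only short vector in its coset, and no coset contains more than $\lfloor n/(t+1)\rfloor$ vectors of weight $d/2$. Counting the cosets that contain a short vector gives
\begin{equation}\label{eqcount}
2^{rl-k}\ \geq\ \sum_{u=0}^{\lfloor (d-1)/4\rfloor}A_u+\frac{A_{d/4}}{\lfloor n/(t+1)\rfloor}.
\end{equation}
The last term is zero when $t+1$ is odd. Since $rl-k=\frac{rn}{r+1}-k$ is an integer, taking logarithms yields (\ref{boundodd}) and (\ref{boundeven}).
\end{proof}

\begin{remark}
The proof in \cite{MG} packs spheres of radius $t$ in $V$ and computes their size from the MacWilliams identity. It introduces the set $\mathcal N$ of vectors of $V$ at distance $t+1$ from $\C$, and treats the two parities of $t+1$ separately. In the even case, it shows that every vector of $V$ at distance $t+1$ from a codeword lies in $\mathcal N$. It then counts the pairs in $\C\times\mathcal N$ at that distance in two ways, using a bound on constant weight codes.

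In the proof above, (\ref{eqkey}) does the work of all three distance arguments: disjointness of the spheres, membership in $\mathcal N$, and the constant weight bound. The MacWilliams identity, the set $\mathcal N$, the double count and the division into cases are not needed.
\end{remark}

The denominator in (\ref{eqcount}) only records how many disjoint supports fit into $[n]$. When $r$ is even, there is less room than this suggests.

\begin{corollary}\label{coreven}
If $r$ is even, then (\ref{boundeven}) holds with $\lfloor n/(t+1)\rfloor$ replaced by $\lfloor rl/(t+1)\rfloor$.
\end{corollary}

\begin{proof}
Disjoint subsets of even size cover at most $r$ points of a repair group, because $r+1$ is odd. So the vectors of weight $t+1$ in one coset cover at most $rl$ coordinates, and there are at most $\lfloor rl/(t+1)\rfloor$ of them. Use this estimate in (\ref{eqcount}).
\end{proof}

For $r=2$, this is the improvement of Jin and Fu \cite[Theorem 6.2]{JF}. It can also lower the bound on $k$ for larger $r$.

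\begin{example}
Let $r=4$, $l=10$ and $d=8$. Then $n=50$, $A_0+A_1=101$ and $A_2=4550$. Since
$$2^8<101+\frac{4550}{12}<2^9<101+\frac{4550}{10}<2^{10},$$
Theorem \ref{thmmain} gives $k\leq31$, while Corollary \ref{coreven} gives $k\leq30$.
\end{example}

\section{$k$-optimal codes with minimum distance $6$}\label{seccon}

As in \cite{MG}, an LRC with disjoint repair groups is called $k$-optimal if it meets the bound of Theorem \ref{thmmain}. In this section, we recover the $k$-optimal codes with $d=6$ from \cite[Section IV]{MG}. The constructions are those of Ma and Ge, which extend one in \cite{WZL}. We only shorten their verification.

Fix a partition of $[n]$ into $l$ groups of size $r+1$, and let $V$ be as in Section \ref{secup}. Then $V=V_1\oplus\cdots\oplus V_l$, where $V_j$ consists of the vectors of even weight supported on the $j$-th group. Put $N=\binom{r+1}{2}$ and $B=\{\tb v\in V:\wt(\tb v)\leq2\}$, so that $|B|=A_0+A_1=1+lN$.

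\begin{lemma}\label{lemcrit}
Let $r\geq2$, and assume $l\geq2$ or $r\geq7$. Suppose that $lN\geq2^{s-1}$ and that a linear map $\sigma:V\to\F_2^s$ is injective on $B$. Then $\ker\sigma$ is a $k$-optimal $[(r+1)l,rl-s,6;r]_2$ LRC.
\end{lemma}

\begin{proof}
The image of $\sigma$ has at least $|B|>2^{s-1}$ elements. Hence $\sigma$ is onto, $k=rl-s$ and $s=\lceil\log_2|B|\rceil$. It remains to show that $d=6$.

A vector of $V$ of weight $2$ or $4$ is the sum of two distinct elements of $B$, so it is not in $\ker\sigma$. Now let $S$ be the set of vectors of $V$ of weight $4$ whose first coordinate is $1$. The assumptions on $r$ and $l$ give $|S|=\binom r3+r(l-1)N\geq lN$. Thus $|B\cup S|>2^s$, and two elements of $B\cup S$ have the same image. Their sum is a nonzero codeword of weight at most $6$.
\end{proof}

\subsection{General locality}

A partial $m$-spread of $\F_2^s$ is a family of $m$-dimensional subspaces, any two of which meet only in $\tb 0$.

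\begin{theorem}\label{thmgen}
Let $r\geq 2$, and assume $l\geq2$ or $r\geq7$. Suppose that $M$ is a binary $m\times r$ matrix in which any four or fewer columns are linearly independent, and that $\{W_1,\ldots,W_l\}$ is a partial $m$-spread of $\F_2^s$. If $lN\geq2^{s-1}$, then there is a $k$-optimal $[(r+1)l,rl-s,6;r]_2$ LRC.
\end{theorem}

\begin{proof}
Define $\sigma$ on $V_j$ by applying the matrix $(\tb 0\mid M)$ to the coordinates of the $j$-th group, followed by an isomorphism $\F_2^m\to W_j$. By the condition on $M$, the vectors of weight $2$ in $V_j$ have distinct nonzero images. These images lie in $W_j$, so $\sigma$ is injective on $B$. Apply Lemma \ref{lemcrit}.
\end{proof}

\begin{remark}
The two classes in \cite{MG} correspond to $(r,m)=(2^b,2b)$ and $(r,m)=(2^b+2^{\lfloor(b+1)/2\rfloor}-1,\,2b+1)$. For $b\leq2$, one takes $M$ to be the identity matrix. For $b\geq3$, one takes a parity check matrix of the known binary $[r,r-m,\geq5]$ code used there (see \cite{MS,WZL}).
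\end{remark}

\subsection{Locality $r\in\{2,3\}$}

We need the following partial spreads, which go back to Beutelspacher \cite{Beu}. We include the standard construction.

\begin{lemma}\label{lemspread}
For $s\geq2$, the space $\F_2^s$ has a partial $2$-spread of size $(2^s-1)/3$ if $s$ is even, and of size $(2^s-5)/3$ if $s$ is odd.
\end{lemma}

\begin{proof}
For $s=2,3$, one subspace suffices. To pass from $s$ to $s+2$, identify $\F_2^{s+2}$ with $\F_2^2\times\F_{2^s}$ and fix $\alpha\in\F_{2^s}\setminus\F_2$. The $2^s$ subspaces
$$\{(a,b,(a+b\alpha)y): a,b\in\F_2\},\qquad y\in\F_{2^s},$$
meet one another and $\{\tb 0\}\times\F_{2^s}$ only in $\tb 0$. Adding them to a partial $2$-spread of $\{\tb 0\}\times\F_{2^s}$ increases its size by $2^s=(2^{s+2}-2^s)/3$.
\end{proof}

\begin{theorem}
Let $l\geq3$ be an integer that is not of the form $(2^{2m+1}-2)/3$, and put $s=\lceil\log_2(1+3l)\rceil$. Then there are $k$-optimal LRCs with parameters $[3l,2l-s,6;2]_2$ and $[4l,3l-s-1,6;3]_2$.
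\end{theorem}

\begin{proof}
We have $2^{s-1}\leq3l\leq2^s-1$. If $s$ is odd, then $2^s\equiv2\pmod 3$ and $3l\neq2^s-2$, so $3l\leq2^s-5$. Hence Lemma \ref{lemspread} provides a partial $2$-spread $\{W_1,\ldots,W_l\}$ of $\F_2^s$.

For $r=2$, let $\sigma$ map $V_j$ isomorphically onto $W_j$. Then $\sigma$ is injective on $B$ and $lN=3l\geq2^{s-1}$, so Lemma \ref{lemcrit} applies.

For $r=3$, let $\sigma$ map $V_j$ isomorphically onto $W_j\times\F_2\subseteq\F_2^{s+1}$, sending its vector of weight $4$ to $(\tb 0,1)$. The six vectors of weight $2$ in $V_j$ are sent onto $(W_j\setminus\{\tb 0\})\times\F_2$, so $\sigma$ is injective on $B$. Since $lN=6l\geq2^s$, Lemma \ref{lemcrit} applies with $s+1$ in place of $s$.
\end{proof}

\section{Discussion and concluding remarks}\label{secend}

We have derived the bound of Ma and Ge from the single inequality (\ref{eqkey}). The repair groups enter only through the size and the weight distribution of $V$. The same count therefore bounds the index of a binary linear code of even minimum distance in any linear code that contains it. In particular, it applies to repair groups of unequal sizes. It does rely on the linearity assumed in Theorem \ref{thmmain}, whereas the packing argument of \cite{MG} would also apply to nonlinear subsets of $V$.

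One might try to shorten the proof further by keeping, among the vectors of weight $d/2$, only those whose first coordinate is $1$. All the remaining short vectors then lie in different cosets. By symmetry, this gives (\ref{eqcount}) with $n/(t+1)$ in place of its integer part, which is a weaker statement. For $r=4$, $l=3$ and $d=8$, it yields $115$ cosets and $k\leq5$, while (\ref{eqcount}) yields $136$ cosets and $k\leq4$. This is why the proof of Theorem \ref{thmmain} keeps all the short vectors.

\begin{thebibliography}{99}

\bibitem{Beu}
A. Beutelspacher, ``Partial spreads in finite projective spaces and partial designs,'' \emph{Math. Z.}, vol. 145, pp. 211--229, 1975.

\bibitem{CM}
V. R. Cadambe and A. Mazumdar, ``Bounds on the size of locally recoverable codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 61, no. 11, pp. 5787--5794, 2015.

\bibitem{CS}
J. H. Conway and N. J. A. Sloane, \emph{Sphere Packings, Lattices and Groups}, 3rd ed. Springer, 1999.

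\bibitem{Gopalan}
P. Gopalan, C. Huang, H. Simitci, and S. Yekhanin, ``On the locality of codeword symbols,'' \emph{IEEE Trans. Inf. Theory}, vol. 58, no. 11, pp. 6925--6934, 2012.

\bibitem{GC}
S. Goparaju and R. Calderbank, ``Binary cyclic codes that are locally repairable,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2014; arXiv:1609.08935.

\bibitem{HP}
W. C. Huffman and V. Pless, \emph{Fundamentals of Error-Correcting Codes}. Cambridge University Press, 2003.

\bibitem{Izh}
T. Izhitskii, ``Linear binary codes correcting one or more errors,'' arXiv:2512.12591, 2025.

\bibitem{JF}
H. Jin and F.-W. Fu, ``Constructions of locally repairable codes via concatenated codes,'' arXiv:2605.04618, 2026.

\bibitem{Johnson}
S. M. Johnson, ``A new upper bound for error-correcting codes,'' \emph{IRE Trans. Inf. Theory}, vol. 8, no. 3, pp. 203--207, 1962.

\bibitem{MG}
J. Ma and G. Ge, ``Optimal binary linear locally repairable codes with disjoint repair groups,'' arXiv:1711.07138, 2017.

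\bibitem{MS}
F. J. MacWilliams and N. J. A. Sloane, \emph{The Theory of Error-Correcting Codes}. North-Holland, 1977.

\bibitem{WZL}
A. Wang, Z. Zhang, and D. Lin, ``Bounds and constructions for linear locally repairable codes over binary fields,'' arXiv:1701.05989, 2017.

\bibitem{ZY}
A. Zeh and E. Yaakobi, ``Optimal linear and cyclic locally repairable codes over small fields,'' arXiv:1502.06809, 2015.

\end{thebibliography}

\end{document}
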